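\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\title{Uniqueness modulo plateaus in the least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether two solutions of the least gradient problem with the same boundary datum can differ only where both are locally constant. In the plane, we show that this is true up to a Lebesgue null set, for every Lipschitz domain and every integrable datum. In each dimension $N\ge3$ it is false: we construct a Lipschitz domain and a smooth datum which is attained by infinitely many solutions of class $W^{1,1}\cap C^1$. Finally, we show that the exceptional set may have full Hausdorff dimension in a ball, for every $N\ge2$.
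\end{abstract}
\maketitle

\section{Introduction}

This paper deals with uniqueness in the least gradient problem (see \cite{GM} for a general account):
\begin{equation}\label{LG}
\min\bigg\{\int_\Omega|Du|\,:\,u\in BV(\Omega),\ Tu=g\bigg\}.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded Lipschitz domain, $T$ is the trace operator and $g\in L^1(\partial\Omega)$. The minimum need not be attained, so we also consider the relaxed problem
\begin{equation}\label{RLG}
\min\bigg\{J(u)=\int_\Omega|Du|+\int_{\partial\Omega}|Tu-g|\,d\Hm^{N-1}\,:\,u\in BV(\Omega)\bigg\}.
\end{equation}
The two infima are equal. By a \emph{solution} we mean a minimizer of \eqref{RLG}; those with $Tu=g$ are the minimizers of \eqref{LG}.

In \cite{SWZ}, uniqueness is proved for continuous data under a mean convexity condition on $\Omega$; see \cite{JMN} for the anisotropic case. A uniqueness theorem for nondegenerate minimizers in $W^{1,1}(\Omega)\cap C(\overline\Omega)$ is given in \cite{NTT}. In general uniqueness fails. In the example of \cite{MRS}, all solutions are constant on a square inscribed in a disc, and the value of the constant can be varied. On the other hand, by \cite{MRS,Mor}, a single vector field prescribes the direction of the level sets of all solutions. This does not determine the values carried by the level sets, and one is led to ask whether moving a plateau is the only way to lose uniqueness. In its weakest form, the question is whether the following property holds.

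\medskip
\noindent(P)\quad\emph{Any two solutions with the same datum coincide almost everywhere outside an open set on which both are locally constant.}
\medskip

The closest earlier work is \cite{Gor}. Theorem 1.1 there states that two minimizers of \eqref{LG} coincide outside a set where both are locally constant and an exceptional set of dimension at most $N-1$, provided that $\Omega$ is convex and $N\le7$. For planar annuli, uniqueness is obtained in \cite{DG} under structural conditions on the datum. To our knowledge, (P) has remained open for general nonconvex domains in every dimension, and for convex ones when $N\ge8$.

We decide the question in the class of Lipschitz domains:
\[
\text{(P) holds for all $\Omega$ and all $g$}\quad\Longleftrightarrow\quad N=2.
\]
The positive part is Theorem \ref{thm:plane}. It needs no assumption on the topology of $\Omega$ or on $g\in L^1(\partial\Omega)$, and the datum need not be attained. Its proof, in Section \ref{sec:plane}, uses the rotation by $\frac\pi2$ which turns level lines into transport rays \cite{GRS,DS,DG}. We apply it only locally, so no global transport problem has to be defined. As in the estimates for transport densities in \cite{CFM,DS}, we use that the spacing between neighbouring rays is affine along them. It cannot vanish at both ends, and so almost every ray takes its value from the boundary datum.

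The negative part, Theorem \ref{thm:main}, is the main result of the paper. For every $N\ge3$ we find a Lipschitz domain and $g\in C^\infty(\R^N)$ such that \eqref{LG} has infinitely many minimizers in $W^{1,1}(\Omega)\cap C^1(\Omega)$. Two of them differ throughout an open set where their gradients do not vanish. For this we need a continuum of minimal hypersurfaces which fill an open set, while all their boundaries lie in a null subset of $\partial\Omega$. With a fixed smooth boundary, the finiteness theorems of \cite{Tomi,HS} stand in the way, and the continuum found in \cite{Morgan} consists of unstable surfaces. In Section \ref{sec:higher} we let the boundary contain a slit. We deform a catenoid along a positive Jacobi field, and we lengthen the slit at the rate which keeps the first eigenvalue equal to zero.

In Section \ref{sec:ball} we turn to the size of the exceptional set. For the unit ball and every $N\ge2$, Theorem \ref{thm:ball} gives two minimizers of \eqref{LG} whose exceptional set has dimension $N$. Thus the null set in Theorem \ref{thm:plane} cannot be replaced by a set of smaller dimension. It also follows that the bound $N-1$ in \cite[Theorem 1.1]{Gor} does not extend to $N\ge8$, and that for $N\le7$ it needs an additional hypothesis on the datum. Section \ref{sec:concl} contains an example in a smooth domain and describes the case which we leave open.

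\section{Preliminaries}

We collect here the known facts about solutions which will be used.

\subsection{Calibrations}
Call $z\in L^\infty(\Omega;\R^N)$ \emph{admissible} if $|z|\le1$ and $\dv z=0$ in $\Omega$. By \cite{Anz}, such a field has a normal trace $[z,\nu]$ with $|[z,\nu]|\le1$. For $u\in BV(\Omega)$, the distribution $(z,Du)=\dv(uz)$ is a measure with $|(z,Du)|\le|Du|$, it equals $z\cdot\nabla u$ if $u\in W^{1,1}(\Omega)$, and
\[
\int_\Omega(z,Du)=\int_{\partial\Omega}[z,\nu]\,Tu\,d\Hm^{N-1}.
\]
Consequently
\begin{equation}\label{weak}
J(u)\ge\int_{\partial\Omega}g\,[z,\nu]\,d\Hm^{N-1},
\end{equation}
with equality if and only if
\begin{equation}\label{opt}
(z,Du)=|Du|\ \text{ in }\Omega,\qquad [z,\nu](g-Tu)=|g-Tu|\ \text{ a.e. on }\partial\Omega.
\end{equation}
In particular, \eqref{opt} implies that $u$ is a solution. The converse is due to \cite{MRS}; see also \cite{Mor}.

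\begin{theorem}\label{thm:dual}
For every $g\in L^1(\partial\Omega)$ solutions exist, and there is an admissible field $z$ such that all of them satisfy \eqref{opt}.
\end{theorem}

\subsection{Level sets in the plane}\label{ss:level}
A \emph{chord} of $\Omega\subset\R^2$ is a connected component of the intersection of $\Omega$ with a line. By \cite{BDG}, the superlevel sets of a solution minimize perimeter in $\Omega$. We use two standard properties of such a set $E$ (see \cite{Giusti}). First, it has an open representative for which $\partial E\cap\Omega$ is the support of $D\chi_E$ and is a locally finite union of disjoint chords. Second, there is an absolute constant $c>0$ such that, whenever $B(x,r)\subset\Omega$,
\begin{equation}\label{density}
|B(x,r)\cap E|\ge cr^2\ \text{ if }x\in E,\qquad |B(x,r)\setminus E|\ge cr^2\ \text{ if }x\notin E.
\end{equation}

\section{On the structure of solutions in the plane}\label{sec:plane}

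The goal of this section is to prove (P) for $N=2$. Fix $g$ and a field $z$ given by Theorem \ref{thm:dual}, and let $^\perp$ denote rotation by $\frac\pi2$. Locally, $z^\perp=\nabla\psi$ with $|\nabla\psi|\le1$; we call $\psi$ a \emph{local potential}. Near a boundary point $\Omega$ is a Lipschitz subgraph, so $\psi$ is Lipschitz up to $\partial\Omega$ there. By \cite[Proposition 3.1]{DG}, the normal trace of a rotated gradient is the tangential derivative of the trace. With a suitable orientation $\tau$, this gives
\begin{equation}\label{trace}
[z,\nu]=\partial_\tau\psi\quad\text{a.e. on }\partial\Omega.
\end{equation}

\begin{definition}
A \emph{ray} is a chord along which the local potentials are affine with slope $\pm1$. The union of all rays is denoted by $\mathcal S$.
\end{definition}

\begin{lemma}\label{lem:rays}
Distinct rays are disjoint, and $\mathcal S$ is relatively closed in $\Omega$. If $u$ is a solution, then $\partial\{u>t\}\cap\Omega$ is a union of rays for a.e. $t$.
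\end{lemma}

\begin{proof}
Let two rays pass through $x$, and let $e,e'$ be the unit directions in which $\psi$ increases along them. For small $h>0$ we have $2h=\psi(x+he)-\psi(x-he')\le h|e+e'|$. Hence $e=e'$ and the rays coincide.

Next, let $x_k\in\mathcal S$ converge to $x\in\Omega$. We may assume that the directions of their rays converge to $e$. Every compact subsegment of the chord through $x$ with direction $e$ is a limit of subsegments of these rays. So this chord is a ray.

Finally, let $E_t=\{u>t\}$, let $\nu_t$ be its inner normal and put $\tau=\nu_t^\perp$. Take a disc $B\Subset\Omega$ and $0\le\zeta\in C_c^\infty(B)$. Denote mollifications by $z_\varepsilon$ and $\psi_\varepsilon$. By \eqref{opt} and the coarea formula,
\[
\int_\R\int_{\partial E_t}\zeta\,d\Hm^1dt=\lim_{\varepsilon\to0}\int\zeta\,z_\varepsilon\cdot dDu=\lim_{\varepsilon\to0}\int_\R\int_{\partial E_t}\zeta\,\partial_\tau\psi_\varepsilon\,d\Hm^1dt=\int_\R\int_{\partial E_t}\zeta\,\partial_\tau\psi\,d\Hm^1dt.
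\]
In the last step we used the weak$^*$ convergence $\partial_\tau\psi_\varepsilon\rightharpoonup\partial_\tau\psi$ on each segment, and dominated convergence. Since $\partial_\tau\psi\le1$, a countable covering of $\Omega$ shows that $\partial_\tau\psi=1$ on $\partial E_t\cap\Omega$ for a.e. $t$.
\end{proof}

We say that a chord is \emph{transversal} at its endpoint $p$ if the graph describing $\partial\Omega$ is differentiable at $p$ and its tangent line does not contain the chord. At almost all such endpoints the datum is attained, because of the next lemma.

\begin{lemma}\label{lem:attain}
Suppose that a ray is transversal at $p$ and that $\partial_\tau\psi(p)$ exists. Then $|\partial_\tau\psi(p)|<1$.
\end{lemma}

\begin{proof}
Extend $\psi$ to a Lipschitz function near $p$. Along a sequence $r\to0$, the functions $(\psi(p+rx)-\psi(p))/r$ converge locally uniformly to a function $\bar\psi$ which is $1$-Lipschitz on the closed tangent half-plane. In particular $|\partial_\tau\psi(p)|\le1$. Suppose that equality holds, say $\bar\psi(\lambda\tau)=\lambda$ for all $\lambda\in\R$. The unit direction $e$ of the ray from $p$ lies in the half-plane, so
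\[
\lambda-|e-\lambda\tau|\le\bar\psi(e)\le|e+\lambda\tau|-\lambda.
\]
Letting $\lambda\to\infty$ gives $\bar\psi(e)=e\cdot\tau$. This is impossible, as $|\bar\psi(e)|=1$ and $e\ne\pm\tau$.
\end{proof}

The following geometric lemma is the step which fails in higher dimensions.

\begin{lemma}\label{lem:chords}
Consider a family of pairwise disjoint chords whose union has positive outer area, and let $Z\subset\partial\Omega$ satisfy $\Hm^1(Z)=0$. Then some chord of the family is transversal at an endpoint $p\notin Z$.
\end{lemma}

\begin{proof}
Add to $Z$ the points where the boundary is not differentiable. After a countable subdivision of the family, a translation and possibly an exchange of the axes, we may assume the following. The chords lie on lines $y=s+m(s)x$, $s\in K$, with $|m|\le1$, and their projections contain a fixed interval $[-\delta,\delta]$. Disjointness gives $\delta|m(s)-m(s')|\le|s-s'|$. Extend $m$ to a Lipschitz function on $\R$. The map $\Psi(x,s)=(x,s+m(s)x)$ is locally Lipschitz, so $K$ has positive outer measure.

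Replacing $x$ by $-x$ if needed, we may assume that $\{s\in K:m'(s)\ge0\}$ has positive outer measure. Fix $d>\operatorname{diam}\Omega$. Another countable subdivision gives $K'\subset K$ of positive outer measure such that
\[
\frac{m(s)-m(s')}{s-s'}\ge-\frac1{2d}\qquad\text{for distinct }s,s'\in K'.
\]
For $0\le x\le d$, the vertical distance between the corresponding lines is then at least $|s-s'|/2$. As $|m|\le1$, the formula $\sigma(\Psi(x,s))=s$ defines a Lipschitz function on $\Psi([0,d]\times K')$. Extend it to a Lipschitz function on $\R^2$.

For $s\in K'$, the right endpoint $p_s$ of the chord has abscissa in $(0,d)$, and $\sigma(p_s)=s$. If the chord is tangent to $\partial\Omega$ at $p_s$, then $\sigma|_{\partial\Omega}$ has derivative zero at $p_s$, because $\sigma$ is constant on the tangent line near $p_s$. The critical values of a Lipschitz function of one variable form a null set, and so does $\sigma(Z)$. Any $s\in K'$ outside these two sets gives the required chord.
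\end{proof}

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g\in L^1(\partial\Omega)$. Every solution is locally constant on the open set $\Omega\setminus\mathcal S$, and any two solutions coincide a.e. on $\mathcal S$. In particular, {\rm(P)} holds, the absolutely continuous part of $Du$ is the same for all solutions, and \eqref{LG} has at most one minimizer in $W^{1,1}(\Omega)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rays} and the coarea formula, $|Du|(\Omega\setminus\mathcal S)=0$ for every solution $u$. Suppose that two solutions satisfy $u>v$ on a subset of $\mathcal S$ of positive area. Choose $s<t$ such that $E=\{u>t\}$ and $F=\{v>s\}$ are bounded by rays and $A=\mathcal S\cap(E\setminus F)$ has positive area. Here we use the representatives from Subsection \ref{ss:level}. A ray which meets $\partial E$ is contained in it, so each ray either lies in $E$ or misses $E$. The same holds for $F$, and hence $A$ is a union of rays.

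Let $Z$ be the null set of boundary points where \eqref{trace} fails, where the boundary condition in \eqref{opt} fails for $u$ or $v$, or where $Tu$ or $Tv$ is not the approximate limit from inside. By Lemma \ref{lem:chords}, some ray in $A$ is transversal at a point $p\notin Z$. Lemma \ref{lem:attain} gives $|[z,\nu](p)|<1$, so that $Tu(p)=g(p)=Tv(p)$.

By transversality, there is $c'>0$ such that $B(x,c'|x-p|)\subset\Omega$ for all $x$ on this ray close to $p$. As $x\in E\setminus F$, the estimates \eqref{density} show that $E$ and $\Omega\setminus F$ have positive lower density at $p$. Thus $Tu(p)\ge t>s\ge Tv(p)$, a contradiction.

The remaining assertions follow because the approximate gradients of two $BV$ functions agree a.e. on the set where the functions agree.
\end{proof}

\section{Higher dimensions: non-uniqueness in $W^{1,1}$}\label{sec:higher}

We now fix $N\ge3$ and put $n=N-2$. Points of $\R^N$ are written as $(r\theta,y)$, with $r\ge0$, $\theta\in\Sp^n$ and $y\in\R$. We first construct a family of minimal hypersurfaces, and then build the domain around it.

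\subsection{A catenoid with a slit}
The area of a graph $r=\rho(\theta,y)$ over $D=\Sp^n\times(0,b)$ is
\[
A(\rho)=\int_DF(\rho,\nabla\rho),\qquad F(r,p)=r^n\sqrt{1+p_y^2+r^{-2}|p_\theta|^2}.
\]
We write $A'$, $A''$, $A'''$ for its variations. The form $A''(\rho)$ is bounded on $H^1(D)$ and the trilinear form $A'''(\rho)$ is bounded on $W^{1,3}(D)$. Both are locally Lipschitz functions of the positive function $\rho\in C^1(\overline D)$.

A graph independent of $\theta$ is minimal if and only if
\begin{equation}\label{cat}
\rho\rho''=n(1+\rho'^2).
\end{equation}
Let $R$ be the solution with $R(0)=1$ and $R'(0)=0$, defined on the maximal interval $(-Y,Y)$. It is even and strictly convex, and $1+R'^2=R^{2n}$. The dilations $R_\lambda(y)=\lambda R(y/\lambda)$ give the Jacobi field $h=R-yR'$. We have $h(0)=1$ and $h'=-yR''$, and $h$ is negative near $Y$. So $h$ has exactly one zero $b_0\in(0,Y)$; this is the classical stability limit of Lindel\"of \cite{Lin}.

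Let $b<Y$ and let $\vartheta$ be the distance from a fixed pole of $\Sp^n$. For $t\in(0,\pi)$, define the \emph{slit} $\Gamma_t=\{\vartheta\le t,\ y=0\}$ and the space
\[
V_t=\big\{\zeta\in H^1(D):\zeta=0\text{ on }\Gamma_t\text{ and on }\{y=b\}\big\}.
\]
Denote by $\delta_t$ the distance from the edge $\{\vartheta=t,\ y=0\}$. Let $\Lambda(\rho,t)$ be the first eigenvalue of $A''(\rho)$ on $V_t$ with respect to $L^2(D)$. It is simple, and we write $\varphi(\rho,t)$ for the positive normalized eigenfunction. From now on
\[
\gamma=\tfrac25,\qquad\alpha=\tfrac1{10},\qquad\mathcal B_\varepsilon=\big\{\rho:\|\rho-R\|_{C^{1,\alpha}(\overline D)}\le\varepsilon\big\},
\]
and $\mathcal B_\varepsilon$ carries the $C^1$ topology, in which it is compact. We use freely the local boundedness, Harnack and $C^{1,\alpha}$ Schauder estimates for equations in divergence form with Dirichlet or conormal conditions; see \cite{Tro}.

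\begin{lemma}\label{lem:eigen}
Let $I\subset(0,\pi)$ be a compact interval. There are $\varepsilon_0,C>0$ with the following properties for $\rho\in\mathcal B_{\varepsilon_0}$ and $t\in I$.
\begin{enumerate}
\item[(i)] The function $\varphi=\varphi(\rho,t)$ satisfies $\varphi\le C\delta_t^\gamma$, $|\nabla\varphi|\le C\delta_t^{\gamma-1}$ and
\[
|\nabla\varphi(x)-\nabla\varphi(x')|\le C|x-x'|^\alpha\big(\delta_t(x)^{\gamma-1-\alpha}+\delta_t(x')^{\gamma-1-\alpha}\big).
\]
\item[(ii)] If $t<t'\in I$, then $0<\Lambda(\rho,t')-\Lambda(\rho,t)\le C(t'-t)^{2\gamma}$.
\item[(iii)] The maps $(\rho,t)\mapsto\Lambda(\rho,t)$ and $(\rho,t)\mapsto\varphi(\rho,t)\in W^{1,3}(D)$ are continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenvalues are uniformly bounded, so $\varphi$ is uniformly bounded in $H^1$ and in $L^\infty$. Near a point of the edge, choose coordinates $(\vartheta-t,y,x'')$ which are orthonormal at that point. Let $B_r^+$ be the coordinate half-balls and put $e(r)=\int_{B_r^+}|\nabla\varphi|^2$. Since $F_{pp}(1,0)$ is the identity, the principal coefficients of $A''(\rho)$ differ from the identity by at most $C(\varepsilon_0+r)$ on $B_r^+$.

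Let $v$ be harmonic in $B_r^+$, equal to $\varphi$ on the curved boundary and on $\Gamma_t$, with the Neumann condition elsewhere. The function $\operatorname{Re}(\vartheta-t+iy)^{1/2}$ is a positive homogeneous solution with the same conditions on $\{y=0\}$. It therefore gives the first eigenfunction of the mixed problem on the half-sphere. Separation of variables yields
\[
\int_{B_\sigma^+}|\nabla v|^2\le(\sigma/r)^{n}\int_{B_r^+}|\nabla v|^2\qquad(\sigma\le r).
\]
Testing the equation for $\varphi$ with $\varphi-v$, we get $\int_{B_r^+}|\nabla(\varphi-v)|^2\le C(\varepsilon_0+r)^2e(r)+Cr^{n+1}$. Thus
\[
e(\sigma)\le C\big((\sigma/r)^n+(\varepsilon_0+r)^2\big)e(r)+Cr^{n+1}.
\]
As $2\gamma<1$, the iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} gives $e(r)\le Cr^{n-1+2\gamma}$ when $\varepsilon_0$ is small. Since $\varphi$ vanishes on half of the flat boundary, the Poincar\'e inequality and local boundedness imply $\varphi\le C\delta_t^\gamma$. The ball $B(x,\delta_t(x)/2)$ meets at most one type of boundary condition on $\{y=0\}$, and the rescaled Schauder estimates on these balls give the other two bounds.

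(ii) We have $V_{t'}\subset V_t$. If the eigenvalues were equal, $\varphi(\rho,t')$ would be the first eigenfunction in $V_t$. It would then be positive on $\Gamma_{t'}\setminus\Gamma_t$ by the Harnack inequality, which is absurd.

For the upper bound we may assume that $\ell=t'-t$ is small. Take a cut-off $\chi$ with $\chi=0$ on $\{\delta_t\le\ell\}$, $\chi=1$ on $\{\delta_t\ge2\ell\}$ and $|\nabla\chi|\le1/\ell$. Then $\chi\varphi\in V_{t'}$ and $\int\chi^2\varphi^2\ge\frac12$. The edge has codimension two, so testing the equation with $\chi^2\varphi$ gives
\[
A''(\rho)[\chi\varphi,\chi\varphi]-\Lambda(\rho,t)\int_D\chi^2\varphi^2=\int_D\varphi^2F_{pp}[\nabla\chi,\nabla\chi]\le C\ell^{2\gamma}.
\]

(iii) By the $H^1$ bound, $\Lambda$ is Lipschitz in $\rho$, and so it is continuous by (ii). Let $(\rho_k,t_k)\to(\rho,t)$. By (i), the eigenfunctions are bounded in $W^{1,p}$ for $p<10/3$, and a subsequence converges in $C^1$ away from the limiting edge. It therefore converges in $W^{1,3}$. The limit is a nonnegative normalized element of $V_t$ with Rayleigh quotient $\Lambda(\rho,t)$, hence it equals $\varphi(\rho,t)$.
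\end{proof}

Next, we choose the starting point of the deformation.

\begin{lemma}\label{lem:start}
There are $b\in(b_0,Y)$ and $t_0\in(0,\pi)$ such that $\Lambda(R,t_0)=0$ and $\varphi_0=\varphi(R,t_0)$ satisfies $A'''(R)[\varphi_0,\varphi_0,\varphi_0]>0$.
\end{lemma}

\begin{proof}
1. Consider first $b=b_0$ without a slit. The first eigenvalue is then zero, with eigenfunction $h$. Moreover $A'(R_\lambda)[h]=0$ for $\lambda$ near $1$. We differentiate this twice at $\lambda=1$, where $\partial_\lambda R_\lambda=h$ and $\partial^2_\lambda R_\lambda=y^2R''$, and integrate by parts. Using $h'(b_0)=-b_0R''(b_0)$, we find
\begin{equation}\label{cubic}
A'''(R)[h,h,h]=-A''(R)[y^2R'',h]=|\Sp^n|\,F_{p_yp_y}\big(R(b_0),\nabla R(b_0)\big)\,b_0^3R''(b_0)^2>0.
\end{equation}

2. For $b>b_0$ the first eigenvalue without a slit is negative. A point has zero capacity in dimension $n+1\ge2$, so $\Lambda(R,t)<0$ for small $t$. As $t\to\pi$, $\Lambda(R,t)$ tends to the first Dirichlet eigenvalue on $D$. This is positive, since the Jacobi field $R'$ is positive on $(0,b]$. Hence $\Lambda(R,t_0)=0$ for some $t_0=t_0(b)$.

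3. Let $b\downarrow b_0$ and rescale $y$ to the fixed interval $(0,b_0)$. The functions $\varphi_0$ are normalized and satisfy $A''(R)[\varphi_0,\varphi_0]=0$, so they are bounded in $H^1$. By lower semicontinuity, every weak limit equals $h/\|h\|_2$. The energies converge, so the convergence is strong in $H^1$.

Furthermore, $\varphi_0\le C$ independently of the slit, and so $|\nabla\varphi_0|\le C/y$ by the Schauder estimates. The only term of $A'''$ which is cubic in the gradient has coefficient $F_{ppp}(R,\nabla R)=O(y)$, because $F$ is even in $p$. Thus the integrand of $A'''(R)[\varphi_0,\varphi_0,\varphi_0]$ is a quadratic form in $(\varphi_0,\nabla\varphi_0)$ whose coefficients are uniformly bounded and converge in measure. Its integral tends to a positive multiple of \eqref{cubic}.
\end{proof}

\subsection{The deformation}
Fix $b$ and $t_0$ as in Lemma \ref{lem:start}.

\begin{proposition}\label{prop:family}
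There are $S>0$, a continuous increasing function $t:[0,S]\to(0,\pi)$ with $t(0)=t_0$, and a path $(\rho_s)_{0\le s\le S}$, continuous in $C^1(\overline D)$, such that the functions $\varphi_s=\varphi(\rho_s,t(s))$ obey the bounds of Lemma \ref{lem:eigen}{\rm(i)} and
\begin{equation}\label{family}
\Lambda(\rho_s,t(s))=0,\qquad\rho_s=R-\int_0^s\varphi_\sigma\,d\sigma,\qquad A'(\rho_s)=0\ \text{ on }V_{t(s)}.
\end{equation}
\end{proposition}

The gradient of $\varphi_s$ may be unbounded at the edge, so we cannot solve \eqref{family} as an ordinary differential equation in $C^1$. We show instead that the edge moves fast enough for the singularity to be integrable in $s$.

\begin{proof}
1. By Lemma \ref{lem:start}, there are $c_0,\kappa>0$ such that
\begin{equation}\label{tri}
A'''(\rho)[\zeta_1,\zeta_2,\zeta_3]\ge c_0\quad\text{if}\quad\|\rho-R\|_{C^1}\le\kappa\ \text{ and }\ \|\zeta_i-\varphi_0\|_{W^{1,3}}\le\kappa.
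\end{equation}
Fix $I$ with $t_0$ in its interior. By Lemma \ref{lem:eigen}, for small $\varepsilon\le\min(\kappa,\varepsilon_0)$ and $\rho\in\mathcal B_\varepsilon$, the function $\Lambda(\rho,\cdot)$ has a unique zero $\hat t(\rho)\in I$. The maps $\hat t$ and $\Phi(\rho)=\varphi(\rho,\hat t(\rho))$ are continuous. We decrease $\varepsilon$ so that $\|\Phi(\rho)-\varphi_0\|_{W^{1,3}}\le\kappa$ on $\mathcal B_\varepsilon$.

Let $\mathcal K$ be the set of paths $\rho:[0,S]\to\mathcal B_\varepsilon$ with $\rho_0=R$ and
\[
\Big\|\frac{\rho_s-\rho_{s'}}{s'-s}-\varphi_0\Big\|_{W^{1,3}}\le\kappa\qquad\text{for }s<s'.
\]
For small $S$ it contains $s\mapsto R-s\zeta$, where $\zeta$ is a smooth approximation of $\varphi_0$. It is convex. On the compact set $\mathcal B_\varepsilon$ the $C^1$ and $W^{1,3}$ topologies agree, so $\mathcal K$ is compact in $C([0,S];C^1(\overline D))$ by the Arzel\`a--Ascoli theorem.

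2. Let $\rho\in\mathcal K$, and write $t(s)=\hat t(\rho_s)$ and $\varphi_s=\Phi(\rho_s)$. We have $A''(\rho_s)[\varphi_s,\varphi_s]=0$. So for $s<s'$, by \eqref{tri},
\begin{align*}
\Lambda(\rho_{s'},t(s))&\le A''(\rho_{s'})[\varphi_s,\varphi_s]\\
&=\int_0^1A'''\big(\rho_s+\lambda(\rho_{s'}-\rho_s)\big)[\rho_{s'}-\rho_s,\varphi_s,\varphi_s]\,d\lambda\le-c_0(s'-s).
\end{align*}
Since $\Lambda(\rho_{s'},t(s'))=0$, Lemma \ref{lem:eigen}(ii) shows that $t(s')>t(s)$ and
\begin{equation}\label{speed}
s'-s\le C\big(t(s')-t(s)\big)^{2\gamma}.
\end{equation}

3. For $x\in\overline D$ we have $\delta_{t(s)}(x)\ge|\vartheta(x)-t(s)|$. By \eqref{speed}, the set $\{s:\delta_{t(s)}(x)\le r\}$ has measure at most $Cr^{2\gamma}$. Hence
\[
\int_0^S\delta_{t(s)}(x)^{-\beta}\,ds\le C_\beta\,S^{1-\beta/(2\gamma)}\qquad\text{for }0<\beta<2\gamma=\tfrac45.
\]
We apply this with $\beta=1-\gamma=\frac35$ and with $\beta=1+\alpha-\gamma=\frac7{10}$. By Lemma \ref{lem:eigen}(i), the path
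\[
(\mathcal T\rho)_s=R-\int_0^s\Phi(\rho_\sigma)\,d\sigma
\]
satisfies $\|(\mathcal T\rho)_s-R\|_{C^{1,\alpha}}\le CS^{1/8}$, where $C$ does not depend on $\rho$ or on $S\le1$. For small $S$, the map $\mathcal T$ therefore sends $\mathcal K$ into itself. It is continuous because $\Phi$ is, and Schauder's theorem provides a fixed point.

4. The fixed point satisfies the first two identities in \eqref{family}. Let $\zeta\in V_{t(s)}$. For $\sigma\le s$ we have $\zeta\in V_{t(\sigma)}$, so
\[
\frac d{d\sigma}A'(\rho_\sigma)[\zeta]=-A''(\rho_\sigma)[\varphi_\sigma,\zeta]=-\Lambda(\rho_\sigma,t(\sigma))\int_D\varphi_\sigma\zeta=0.
\]
Also $A'(R)[\zeta]=0$, as $R'(0)=0$. This proves the third identity.
\end{proof}

\subsection{The domain and the solutions}
We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $N\ge3$ there are a bounded Lipschitz domain $\Omega\subset\R^N$ and $g\in C^\infty(\R^N)$ such that \eqref{LG} has an infinite-dimensional family of minimizers in $W^{1,1}(\Omega)\cap C^1(\Omega)$. Two of them satisfy $u<v$, $\nabla u\ne0$ and $\nabla v\ne0$ on a nonempty open set. In particular, {\rm(P)} fails.
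\end{theorem}

\begin{proof}
1. Extend $\rho_s$ and $\varphi_s$ evenly in $y$, and put $M_s=(\Sp^n\times(-b,b))\setminus\Gamma_{t(s)}$. By \eqref{family} and symmetry, $\rho_s$ is a Lipschitz weak solution of the minimal surface equation in $M_s$, and $\varphi_s$ is a positive Jacobi field there. By interior regularity both are smooth in $M_s$, and all their spatial derivatives depend continuously on $s$. Moreover, $\varphi_s$ is jointly continuous in $s$ and $x=(\theta,y)$, and it vanishes on $\Gamma_{t(s)}$ and for $|y|=b$.

Thus $s\mapsto\rho_s(x)$ has negative derivative while $x\in M_s$, and it is constant once $x$ belongs to the slit. It follows that $(x,s)\mapsto(x,\rho_s(x))$ is a $C^1$ diffeomorphism from $\{0<s<S,\ x\in M_s\}$ onto
\[
L_0=\{|y|<b,\ \rho_S<r<R\}.
\]

2. For $b\le y\le b'$, let $\rho_s$ solve \eqref{cat} with $\rho_s(b)=R(b)$ and $\rho_s'(b)=R'(b)-s$, and extend it evenly. If $b'>b$ is close to $b$, then $\partial_s\rho_s<0$ on $(b,b']$ for all $s\in[0,S]$. These graphs foliate
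\[
L_1=\{b<|y|<b',\ \rho_S<r<R\}.
\]
On $L=L_0\cup L_1$, the parameter of the leaf through a point defines a $C^1$ function $\mathbf s:L\to(0,S)$ with nonvanishing gradient.

The set $L$ is pinched at the heights $y_1\in\{0,\pm b\}$, and we thicken it there. The solutions of \eqref{cat} with data $(R(y_1)+\lambda,R'(y_1))$ at $y_1$, for small $|\lambda|$, foliate a neighbourhood of the sphere $\{r=R(y_1),\ y=y_1\}$. Choose a smooth function $\eta(y)\ge0$ which is positive at these three heights and is supported in small disjoint intervals around them. We take it so small that $\{R\le r\le R+\eta,\ \eta>0\}$ is covered by the three foliations. Set
\[
\Omega=\{(r\theta,y):|y|<b',\ \rho_S(\theta,y)<r<R(y)+\eta(y)\}.
\]
The two bounding graphs are Lipschitz, they are smooth near $|y|=b'$, and they are a positive distance apart. So $\Omega$ is a Lipschitz domain.

3. Let $z$ be the unit normal to the leaves, pointing towards decreasing $r$. It is of class $C^1$ in $L$ and in $\Omega\cap\{r>R\}$. In both sets it is divergence free, because the leaves are minimal. It is continuous across $\Omega\cap\{r=R\}$: indeed $\mathbf s\to0$ there, and $\nabla\rho_s\to\nabla R$ uniformly as $s\to0$. Hence $z$ is admissible.

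4. Let $\mathcal J$ be the set of smooth nondecreasing functions on $[0,S]$ which equal $0$ near $0$ and $1$ near $S$. Fix $k\in\mathcal J$. Define $g=0$ on the outer graph, $g=1$ on the inner graph, and $g=k(\mathbf s)$ on the two flat ends $|y|=b'$. On these ends $\mathbf s$ is a smooth function of $r$, so $g$ extends to a smooth function on $\R^N$. For $j\in\mathcal J$, put
\[
u_j=j(\mathbf s)\ \text{ in }L_0,\qquad u_j=k(\mathbf s)\ \text{ in }L_1,\qquad u_j=0\ \text{ in }\Omega\setminus L.
\]
Then $u_j\in C^1(\Omega)$ and $z\cdot\nabla u_j=|\nabla u_j|$. The leaves have bounded area, so $u_j\in W^{1,1}(\Omega)$ by the coarea formula. At every boundary point with $y\notin\{0,\pm b\}$, the function $u_j$ has limit $g$. The remaining boundary points form an $\Hm^{N-1}$-null set, so $Tu_j=g$. By \eqref{opt}, every $u_j$ is a solution.

Finally, take $j_1,j_2\in\mathcal J$ with $j_1<j_2$ and $j_1',j_2'>0$ on $(S/3,2S/3)$. Then $u=u_{j_1}$ and $v=u_{j_2}$ have the stated properties on $L_0\cap\{S/3<\mathbf s<2S/3\}$.
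\end{proof}

\section{Dimension of the exceptional set}\label{sec:ball}

In this section $\Omega$ is the unit ball of $\R^N$, where $N\ge2$. We keep the coordinates $(r\theta,y)$ and the notation $n=N-2$, and we write $\omega=\Hm^n(\Sp^n)$.

\begin{theorem}\label{thm:ball}
There is a datum $g:\partial\Omega\to\{0,1\}$, continuous a.e., and there are two minimizers $u,v$ of \eqref{LG} with the following property. On a set of Hausdorff dimension $N$, both functions are continuous, neither is locally constant, and $u\ne v$. Moreover, the Cantor parts of $Du$ and $Dv$ are different.
\end{theorem}

\begin{proof}
1. Give the half-plane $\{r>0\}$ the length element $r^n\sqrt{dr^2+dy^2}$, and call the distance $d$. A curve of length $\ell$ generates a hypersurface of revolution of area $\omega\ell$. The function $a(r,y)=r^{n+1}/(n+1)$ is $1$-Lipschitz for $d$, and it has unit slope exactly along horizontal segments.

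Let $P_y=(\sqrt{1-y^2},y)$. Choose $\delta>0$ so small that any two of the points $P_y$, $0\le y\le\delta$, are joined by a minimizing geodesic in $\{r>\frac12\}$ of length less than $a(P_\delta)$. Such a geodesic is a convex graph over the $y$-axis by \eqref{cat}. Hence it lies in the open half-disc, apart from its endpoints.

Let $K\subset[0,\delta]$ be a perfect null set of Hausdorff dimension one which contains $0$ and $\delta$. Denote its gaps by $(l_i,m_i)$. Since $|a(P_{l_i})-a(P_{m_i})|<d(P_{l_i},P_{m_i})$, the intermediate value theorem gives $q_i\in(l_i,m_i)$ with
\begin{equation}\label{balance}
a(P_{l_i})-d(P_{l_i},P_{q_i})=a(P_{m_i})-d(P_{m_i},P_{q_i}).
\end{equation}
Set $g=1$ where $y>\delta$ or $y\in\bigcup_i(l_i,q_i)$, and $g=0$ elsewhere.

2. Define the Kantorovich potential
\[
\psi(X)=\max\Big\{0,\ \max_{s\in K}\big(a(P_s)-d(P_s,X)\big)\Big\}.
\]
It is $1$-Lipschitz for $d$, it satisfies $0\le\psi\le a$, and $\psi(P_s)=a(P_s)$ for $s\in K$. We claim that $\psi(P_{q_i})$ is the number in \eqref{balance}. If $s<l_i$, the geodesic from $P_s$ to $P_{q_i}$ crosses the horizontal radius at height $l_i$ at a point $X$. Then $a(X)=a(P_{l_i})-d(P_{l_i},X)$, and so
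\[
a(P_s)-d(P_s,P_{q_i})\le a(X)-d(X,P_{q_i})\le a(P_{l_i})-d(P_{l_i},P_{q_i}).
\]
The case $s>m_i$ is symmetric, and the claim follows.

Put $z=r^{-n}(\psi_re_y-\psi_ye_r)$, so that $|z|\le1$. Let $\zeta\in C^1(\overline\Omega)$ and let $\bar\zeta$ be its average over $\theta$. As $\psi$ vanishes on the axis, Green's formula in the half-disc gives
\[
\int_\Omega z\cdot\nabla\zeta=-\omega\int_{-1}^1\bar\zeta(P_y)\,d\psi(P_y).
\]
Thus $z$ is admissible, and
\begin{equation}\label{value}
\int_{\partial\Omega}g\,[z,\nu]\,d\Hm^{N-1}=\omega\Big(a(P_\delta)+\sum_id(P_{l_i},P_{q_i})\Big).
\end{equation}

3. Let $C_i^1$ be the solid of revolution between the sphere and the geodesic from $P_{l_i}$ to $P_{q_i}$. Define $C_i^0$ in the same way from $P_{q_i}$ and $P_{m_i}$. For $s\in K$ put
\[
w_s=\chi_{\{y>s\}}+\sum_{m_i\le s}\chi_{C_i^1}-\sum_{l_i\ge s}\chi_{C_i^0}.
\]
The series converge in $BV(\Omega)$ and $K$ is null, so $Tw_s=g$. Moreover,
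\[
\int_\Omega|Dw_s|\le\omega\Big(a(P_s)+\sum_{m_i\le s}d(P_{l_i},P_{q_i})+\sum_{l_i\ge s}d(P_{m_i},P_{q_i})\Big).
\]
Using again that $K$ is null, we have $a(P_\delta)-a(P_s)=\sum_{l_i\ge s}(a(P_{m_i})-a(P_{l_i}))$. By \eqref{balance}, the last upper bound therefore equals \eqref{value}. In view of \eqref{weak}, every $w_s$ is a minimizer of \eqref{LG}. By convexity, so is $\int w_s\,d\mu(s)$ for every probability measure $\mu$ on $K$.

4. In the cylinder $\{r<\frac12\}$, this minimizer equals the distribution function of $\mu$ evaluated at $y$. Let $f$ be the distribution function of a nonatomic measure with support $K$, and let $u,v$ correspond to $f$ and $f^2$. They have the stated properties on the set $\{r<\frac12,\ y\in K\setminus\{0,\delta\}\}$, whose dimension is $N$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We end with two comments on the role of the domain. The one in Theorem \ref{thm:main} has reentrant edges, along which the level sets are pinned. The following example shows that, if the datum is not required to be attained, (P) fails also in smooth domains.

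\begin{example}
Let $N\ge3$, and let $R$, $b_0$ be as in Section \ref{sec:higher}. The graphs $r=R_\lambda(y)$, $|y|<\lambda b_0$, foliate the cone $\mathcal C=\{|y|<b_0r/R(b_0)\}$ and are tangent to its boundary. Their unit normal $z$, oriented towards increasing $\lambda$, is divergence free and equals the inner normal on $\partial\mathcal C\setminus\{0\}$.

Obtain a smooth domain $\Omega$ by slightly rounding the edges of $\mathcal C\cap\{\frac12<r<4R(b_0)\}$. Let $g(r)\in[0,1]$ be smooth, with $g=0$ for $r\le2R(b_0)$ and $g=1$ for $r\ge3R(b_0)$. Take $u=j(\lambda)$, where $j$ is smooth and nondecreasing, $j=0$ on $(0,1]$ and $j=1$ on $[2,\infty)$. On $\partial\Omega\cap\partial\mathcal C$ we have $u\ge g$ and $[z,\nu]=-1$, while $u=g$ on the rest of $\partial\Omega$. By \eqref{opt}, all these smooth functions are solutions.
\end{example}

\begin{remark}
The exceptional set in Theorem \ref{thm:ball} is Lebesgue null, so that theorem does not contradict (P). We do not know whether (P) holds for all integrable data on a convex domain when $N\ge3$.
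\end{remark}

\end{document}
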